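\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\SP}{\#\mathsf{P}}

\title{The reduced Gr\"obner basis of Griffin's ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griffin's ideals $I_{n,\lambda,s}$ include the Tanisaki ideals and the ideals of Haglund, Rhoades and Shimozono. Yu constructed a non-minimal Gr\"obner basis of $I_{n,\lambda,s}$ for one monomial order and asked for the reduced basis. We determine the reduced Gr\"obner basis for all parameters and all monomial orders. It depends only on the order of the variables, which proves a conjecture of Yu. Its leading monomials are described by pattern avoidance, and its coefficients are signed counts of paths. We also prove that these coefficients are $\GapP$-complete. Hence they have no cancellation-free counting rule unless the polynomial hierarchy collapses.
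\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be a partition with $1\le|\lambda|\le n$, and let $\ell(\lambda)\le s\le\infty$. Griffin~\cite{G} attached to these data an ideal $I_{n,\lambda,s}$ of $\mathbb{Q}[x_1,\dots,x_n]$ and gave a monomial basis of its quotient ring. Two special cases had been studied earlier.
\begin{itemize}
\item The Tanisaki ideal $I_\lambda:=I_{|\lambda|,\lambda,\infty}$ defines the cohomology ring of a Springer fiber~\cite{Ta,GP}.
\item The ideals $I_{n,(1^k),s}$ come from the work of Haglund, Rhoades and Shimozono~\cite{HRS} on the Delta Conjecture. Their reduced Gr\"obner bases consist of key polynomials and powers of variables, so their coefficients are positive.
\end{itemize}

For general $\lambda$, Yu~\cite{Yu} recursively built a Gr\"obner basis for the graded reverse lexicographical order. That basis is not minimal. Yu asked for the minimal generators of the initial ideal and for the reduced Gr\"obner basis. He also conjectured that the lexicographical order gives the same reduced basis. Our first result settles all three questions.

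\begin{thm}\label{T: main}
For every monomial order with $x_1<\dots<x_n$, the reduced Gr\"obner basis of $I_{n,\lambda,s}$ is $\{g_\alpha:\alpha\in\M_{n,\lambda,s}\}$. Here $\M_{n,\lambda,s}$ is given by the avoidance rule in Definition~\ref{D: M}, and $g_\alpha$ is the sum over paths in Definition~\ref{D: g}.
\end{thm}

The ideal is symmetric, so permuting the variables gives all its other reduced Gr\"obner bases.

Our formula for $g_\alpha$ has signs, and in view of~\cite{HRS} one might hope to remove them. Our second result rules this out under a standard assumption. Recall that $\SP$ consists of the functions that count objects of polynomial size recognizable in polynomial time, and that $\GapP$ consists of the differences of such functions. Partitions and exponents are written in unary.

\begin{thm}\label{T: hard}
The coefficient $[x^\tau]g_\alpha$ is a $\GapP$ function. Conversely, for each $F\in\GapP$ there is a polynomial-time map $y\mapsto(\lambda,\alpha,\tau)$ such that $g_\alpha$ belongs to the reduced Gr\"obner basis of $I_\lambda$ and $[x^\tau]g_\alpha=F(y)$. In particular, every integer occurs as a coefficient, and $|[x^\tau]g_\alpha|$ is not in $\SP$ unless the polynomial hierarchy collapses to its second level.
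\end{thm}

We use several earlier ideas. The functionals in \S\ref{S: orders} are a coefficient form of the harmonic polynomials of Bergeron and Garsia~\cite{BG} and of Rhoades, Yu and Zhao~\cite{RYZ}. The latter authors found the lexicographical leading monomials of the harmonics. Heged\H{u}s and R\'onyai treated the vanishing ideals of $S_n$-orbits: they found standard monomials using Specht modules~\cite{HR2}, and order-independent reduced bases for orbits of $0/1$ vectors~\cite{HR1}. Our sum over paths inverts a unitriangular system, as does Hodges' straightening formula~\cite{Ho}. The use of $\GapP$-hardness to exclude a counting rule follows Ikenmeyer, Pak and Panova~\cite{IPP}.

In \S\ref{S: background} we fix notation. In \S\ref{S: orders} we find the initial ideal for every order, and in \S\ref{S: minimal} we find its minimal generators. In \S\ref{S: construction} we prove Theorem~\ref{T: main}, and in \S\ref{S: coefficients} we prove Theorem~\ref{T: hard}.

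\section{Background}\label{S: background}

\subsection{Defining $I_{n,\lambda,s}$}
The parts of the conjugate partition $\lambda'$ are the \emph{column lengths} of $\lambda$. Put $p_j(\lambda)=\lambda'_{j+1}+\lambda'_{j+2}+\cdots$. For $S\subseteq[n]$, let $e_d(S)$ be the elementary symmetric polynomial of degree $d$ in $\{x_i:i\in S\}$.

\begin{defn}[\cite{G}]
The ideal $I_{n,\lambda,s}$ is generated by all $e_d(S)$ with $d>|S|-p_{n-|S|}(\lambda)$, together with $x_1^s,\dots,x_n^s$ if $s<\infty$.
\end{defn}

A \emph{word} is a finite sequence of non-negative integers, called its \emph{letters}. Inside a word, $a^r$ denotes $r$ copies of $a$. The word $\gamma+1$ is obtained by adding $1$ to each letter of $\gamma$. We write $\e_i$ for the $i$th unit vector and set $\e_0=0$. The coefficient of $x^\alpha$ in $f$ is $[x^\alpha]f$.

\subsection{Gr\"obner bases}
All monomial orders satisfy $x_1<\dots<x_n$, as in~\cite{Yu}. Thus the lexicographical order compares exponents of $x_n$ first. The monomials outside the initial ideal of $I$ are called \emph{standard}. Each polynomial $f$ is congruent modulo $I$ to a unique combination $\NF(f)$ of standard monomials. The reduced Gr\"obner basis consists of the polynomials $x^\alpha-\NF(x^\alpha)$, where $x^\alpha$ ranges over the minimal generators of the initial ideal.

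\subsection{Griffin's monomial basis}
A \emph{frame} is a list $\pi=(B_1,\dots,B_{\lambda_1})$ of disjoint subsets of $[n]$, called \emph{blocks}, with $|B_j|=\lambda'_j$. For $i\in B_j$, let $\delta_i$ be the number of elements of $B_j$ larger than $i$. A word $\beta$ of length $n$ \emph{fits} $\pi$ if $\beta_i\le\delta_i$ whenever $i$ lies in a block. Let $\C_{n,\lambda,s}$ be the set of words that fit some frame and have all letters less than $s$.

\begin{thm}[{\cite[Theorem 3.1.17]{G}}]\label{T: Griffin}
The monomials $x^\beta$ with $\beta\in\C_{n,\lambda,s}$ form a basis of $\mathbb{Q}[x_1,\dots,x_n]/I_{n,\lambda,s}$.
\end{thm}

The \emph{run} of a word $\alpha$ starts in the state $\nu^0=\lambda'$. Its $i$th step is
\[
j_i=|\{k\ge1:\nu^{i-1}_k>\alpha_i\}|,\qquad \nu^i=\nu^{i-1}-\e_{j_i}.
\]
We say that step $i$ is \emph{in column} $j_i$. Thus the letter $a$ removes a box from the last column longer than $a$, if there is one. Iterating Griffin's first-letter recursion, recalled in the proof of~\cite[Theorem 3.6]{RYZ}, gives
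\begin{equation}\label{EQ: run}
\alpha\in\C_{n,\lambda,\infty}\iff\nu^n=\emptyset.
\end{equation}
In that case $\alpha$ fits the frame $\pi(\alpha)$ with blocks $B_j=\{i:j_i=j\}$.

\section{Finding the initial ideal for every monomial order}\label{S: orders}

Write $I_{X,\mu}$ for the ideal generated by a copy of $I_{|X|,\mu,\infty}$ in the variables indexed by $X$. It is zero if $\mu$ is empty.

\begin{lemma}\label{L: sum}
Suppose that $[n]=X\sqcup Z$ and that the columns of $\lambda$ are divided between partitions $\mu$ and $\kappa$, with $|\mu|\le|X|$ and $|\kappa|\le|Z|$. Then $I_{n,\lambda,\infty}\subseteq I_{X,\mu}+I_{Z,\kappa}$.
\end{lemma}

\begin{proof}
Let $S$ omit $j$ elements of $X$ and $k$ elements of $Z$. Modulo the right side, $\prod_{i\in S}(1+x_it)$ has degree in $t$ at most $|S|-p_j(\mu)-p_k(\kappa)\le|S|-p_{j+k}(\lambda)$.
\end{proof}

Let $\beta$ fit $\pi$, and put $\delta_i=\beta_i$ when $i$ lies in no block. Let $W_\pi$ be the product of the symmetric groups of the blocks. For $w\in W_\pi$ set $w*\beta=\beta-\delta+w\delta$. Define
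\begin{equation}\label{EQ: phi}
\phi_{\pi,\beta}(f):=\sum_{w\in W_\pi}\sgn(w)\,[x^{w*\beta}]f
=[x^\beta]\Big(f\prod_j\prod_{\substack{i<k\\ i,k\in B_j}}\Big(1-\frac{x_i}{x_k}\Big)\Big).
\end{equation}
The second equality is the Vandermonde identity. It also shows that, for $w\ne1$, the vector $w*\beta-\beta$ is a nonempty sum of vectors $\e_k-\e_i$ with $i<k$. So if $w*\beta$ has no negative entry, then $x^{w*\beta}>x^\beta$ in every one of our orders.

\begin{lemma}\label{L: phi}
If $\beta\in\C_{n,\lambda,s}$ fits $\pi$, then $\phi_{\pi,\beta}$ vanishes on $I_{n,\lambda,s}$.
\end{lemma}

\begin{proof}
By repeated use of Lemma~\ref{L: sum}, $I_{n,\lambda,\infty}$ lies in the ideal generated by the $e_d(B_j)$ with $d\ge1$. Let $f$ be a multiple of $e_d(B_j)$. Then $\phi_{\pi,\beta}(f)$ is the coefficient of $x^\delta$ in the $W_\pi$-antisymmetrization of the polynomial $x^{\delta-\beta}f$. This antisymmetrization is $e_d(B_j)$ times a polynomial alternating in the variables of $B_j$. Each of its monomials has degree greater than $\binom{|B_j|}{2}$ in those variables, so $x^\delta$ does not occur.

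Finally, all entries of $w*\beta$ are less than $s$, since $w*\beta\le w\delta$ entrywise. So $\phi_{\pi,\beta}$ also vanishes on multiples of $x_i^s$.
\end{proof}

\begin{prop}\label{P: orders}
For every monomial order with $x_1<\dots<x_n$, the standard monomials of $I_{n,\lambda,s}$ are the $x^\beta$ with $\beta\in\C_{n,\lambda,s}$. Moreover, $I_{n,\lambda,s}$ is the common kernel of the functionals in Lemma~\ref{L: phi}.
\end{prop}

\begin{proof}
If $f$ has leading monomial $x^\beta$ with $\beta\in\C_{n,\lambda,s}$, then $\phi_{\pi(\beta),\beta}(f)$ is the leading coefficient of $f$. Hence $f\notin I_{n,\lambda,s}$, and $x^\beta$ is standard. By Theorem~\ref{T: Griffin} there are no other standard monomials. For the last claim, apply the same observation to $\NF(f)$.
\end{proof}

The reduced Gr\"obner basis is determined by the standard monomials, so this proves Yu's conjecture.

\section{Finding the minimal generators via removal sequences}\label{S: minimal}

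A \emph{removal sequence} is a word $(j_1,\dots,j_n)$ such that each $\nu^i=\lambda'-\e_{j_1}-\dots-\e_{j_i}$ is a partition and $\nu^n=(1)$. Its \emph{code} is the word $\alpha$ with
\begin{equation}\label{EQ: tight}
\alpha_i=\nu^{i-1}_{j_i+1}\qquad(1\le i\le n).
\end{equation}
The run of the code recovers the removal sequence. This rule unwinds the recursion for the redundant generating set $\mathcal{D}_{n,\lambda}$ of~\cite[\S3.3]{Yu}. Our task is to decide which codes are needed.

Call step $i$ \emph{level} if $j_i\ge1$ and $\nu^i_{j_i}=\nu^i_{j_i+1}$. If $\alpha_i>0$, let $k_i$ be the largest $k$ with $\nu^{i-1}_k=\alpha_i$. Note that $k_i>j_i$.

\begin{defn}\label{D: M}
Suppose $\alpha_i>0$, and write $j=j_i$ and $k=k_i$. Step $i$ is \emph{redundant} if there are level steps
\[
i<t_k<t_{k-1}<\dots<t_{j+1}\qquad\text{in columns }k,k-1,\dots,j+1
\]
such that no step between $i$ and $t_{j+1}$ is in column $j-1$. Let $\M_{n,\lambda,\infty}$ be the set of codes of removal sequences with no redundant step.

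For $s<\infty$, let $\M_{n,\lambda,s}$ consist of the words in $\M_{n,\lambda,\infty}$ whose letters are all less than $s$, together with
\begin{itemize}
\item the words $s\e_i$ for $1\le i\le n$, if $n>|\lambda|$;
\item the words $s\e_i$ for $1\le i\le n-s+1$, if $n=|\lambda|$ and $s=\ell(\lambda)$.
\end{itemize}
\end{defn}

\begin{exa}
Let $n=4$ and $\lambda'=(2,1,1)$. There are twelve removal sequences. The sequence $(1,3,2,0)$ has code $1001$. Its first step is redundant, because level steps in columns $3$ and $2$ follow before the step in column $0$. The seven codes with no redundant step are $0001$, $2000$, $0200$, $0020$, $1100$, $1010$ and $0110$.
\end{exa}

\begin{prop}\label{P: minimal}
The minimal generators of the initial ideal of $I_{n,\lambda,s}$ are the $x^\alpha$ with $\alpha\in\M_{n,\lambda,s}$.
\end{prop}

To prove this we compare the runs of $\alpha$ and $\alpha-\e_i$. Suppose the run of $\alpha$ satisfies \eqref{EQ: tight} and $\alpha_i>0$. After step $i$, place two \emph{markers} at $(u,v)=(j_i,k_i)$. At each later step $t$, until the markers meet,
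\begin{itemize}
\item decrease $u$ by one if $j_t=u-1$;
\item decrease $v$ by one if $j_t=v$ and step $t$ is level.
\end{itemize}

\begin{lemma}\label{L: markers}
For $t\ge i$, the state of the run of $\alpha-\e_i$ after step $t$ is $\nu^t+\e_u-\e_v$. Consequently, $\alpha-\e_i\in\C_{n,\lambda,\infty}$ and $\alpha\notin\C_{n,\lambda,\infty}$ both hold if and only if $\nu^n=(1)$ and the markers never meet.
\end{lemma}

\begin{proof}
The letter $\alpha_i-1$ acts in column $k_i$, which gives the case $t=i$. Once the markers meet, the two runs agree. Suppose the states before step $t$ are $\nu$ and $\tilde\nu=\nu+\e_u-\e_v$ with $u<v$. Write $j=j_t$, so the letter read is $a=\nu_{j+1}$. Both states are partitions. Hence the number of parts of $\tilde\nu$ larger than $a$ is $j+1$ if $u=j+1$, is $j-1$ if $v=j$ and $\nu_j=a+1$, and is $j$ otherwise. These cases give the stated moves.

For $0\le u<v$, the only way for $\nu^n+\e_u-\e_v$ to be empty is $\nu^n=(1)$ and $(u,v)=(0,1)$. Conversely, $(1)+\e_u-\e_v$ is a partition only for $(u,v)=(0,1)$. Now apply \eqref{EQ: run}.
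\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: minimal}]
First let $s=\infty$. We must find the entrywise minimal words outside $\C_{n,\lambda,\infty}$. Such a word is nonzero. It satisfies \eqref{EQ: tight}, since otherwise some letter could be lowered without changing the run. By Lemma~\ref{L: markers}, the minimal words are therefore the codes of those removal sequences in which no step has markers that meet.

Suppose step $i$ is redundant. Then $u$ stays at $j$ through step $t_{j+1}$. Unless the markers have already met, $v\le c-1$ after step $t_c$. So the markers meet.

Conversely, let $i$ be the last step whose markers meet, and put $j=j_i$. If $u$ does not move before they meet, the moves of $v$ show that $i$ is redundant. Otherwise let $u$ first move at step $t$, so $j_t=j-1$. Since $\nu^{t-1}+\e_j-\e_v$ is a partition,
\[
\alpha_t=\nu^{t-1}_j\ge\nu^{t-1}_v>\nu^{t-1}_{v+1}.
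\]
Thus $\alpha_t>0$ and $k_t\le v$. After step $t$, the markers of $i$ are at $(j-1,v)$ and those of $t$ are at $(j-1,k_t)$. From then on the two left markers move together, and the right marker of $t$ stays weakly left of that of $i$. So the markers of $t$ meet, contrary to the choice of $i$.

Now let $s<\infty$. A minimal word outside $\C_{n,\lambda,s}$ either has all letters less than $s$ and lies in $\M_{n,\lambda,\infty}$, or equals $s\e_i$ with $(s-1)\e_i\in\C_{n,\lambda,\infty}$. All such words are minimal. If $n>|\lambda|$, the last condition always holds, since some frame omits $i$. If $n=|\lambda|$, it requires a block containing $i$ and $s-1$ larger numbers. This gives the list in Definition~\ref{D: M}.
\end{proof}

\section{Construction of the reduced Gr\"obner basis}\label{S: construction}

We define a weighted directed graph on the words of length $n$. For each $\beta\in\C_{n,\lambda,s}$ and each $w\ne1$ in $W_{\pi(\beta)}$ such that $w*\beta$ has no negative entry, draw an arrow $\beta\to w*\beta$ of weight $-\sgn(w)$. No arrow leaves a word outside $\C_{n,\lambda,s}$. Arrows preserve $\sum_i\beta_i$ and strictly increase $\sum_i i\beta_i$, so only finitely many paths end at a given word.

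\begin{defn}\label{D: g}
For a word $\alpha\notin\C_{n,\lambda,s}$ of length $n$, let
\[
g_\alpha:=\sum_{\beta^0\xrightarrow{w_1}\beta^1\xrightarrow{w_2}\cdots\xrightarrow{w_r}\beta^r=\alpha}(-1)^r\,\sgn(w_1)\cdots\sgn(w_r)\,x^{\beta^0}.
\]
The sum is over all paths ending at $\alpha$, including the path with $r=0$.
\end{defn}

\begin{prop}\label{P: paths}
We have $g_\alpha=x^\alpha-\NF(x^\alpha)$.
\end{prop}

\begin{proof}
Let $c_\eta$ be the coefficient of $x^\eta$ on the right side. Then $c_\alpha=1$, and $c_\eta=0$ for every other $\eta\notin\C_{n,\lambda,s}$. For $\beta\in\C_{n,\lambda,s}$, Lemma~\ref{L: phi} applied to the frame $\pi(\beta)$ gives $c_\beta=-\sum_{w\ne1}\sgn(w)c_{w*\beta}$. Iterating this recurrence gives the sum over paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
Combine Propositions~\ref{P: orders}, \ref{P: minimal} and~\ref{P: paths}.
\end{proof}

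\begin{exa}
Let $n=4$ and $\lambda=(2,2)$. The removal sequence $(2,1,0,2)$ has no redundant step, and its code is $0110$. The frames of $1010$ and $1100$ are $(\{3,4\},\{1,2\})$ and $(\{2,4\},\{1,3\})$. Each word has an arrow of weight $1$ to $0110$, and there are no longer paths. Hence $g_{0110}=x_2x_3+x_1x_3+x_1x_2$.
\end{exa}

\begin{rem}
Let $J\subseteq\mathbb{Z}[x_1,\dots,x_n]$ have the same generators as $I_{n,\lambda,s}$. Yu's basis is monic and lies in $J$ \cite[\S4]{Yu}. So the standard monomials form a $\mathbb{Z}$-basis of the quotient by $J$, and $g_\alpha\in J$. It follows that Theorem~\ref{T: main} holds over every field.
\end{rem}

\section{Coefficients of the reduced Gr\"obner basis}\label{S: coefficients}

We prove Theorem~\ref{T: hard} in two stages. First, every straightening coefficient of a tabloid occurs in some reduced Gr\"obner basis. Second, straightening can simulate any Boolean circuit.

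\subsection{Straightening coefficients}
A word has \emph{content} $\kappa$ if it has $\kappa_a$ letters equal to $a-1$, for each $a$. A \emph{cut} is a gap between consecutive positions, or an end of the word. Let $q^\eta_a(t)$ count the letters $\ge a$ of $\eta$ to the right of the cut $t$. For $a\ge1$ put
\[
\sigma_a^\eta(t)=q^\eta_{a-1}(t)-2q^\eta_a(t)+q^\eta_{a+1}(t).
\]
This is the number of letters $a-1$ minus the number of letters $a$ to the right of $t$. We call $\eta$ a \emph{lattice word} if $\sigma^\eta\ge0$ everywhere.

Consider the Tanisaki ideal $I_\kappa$. The words $\delta$ of its frames are exactly the lattice words of content $\kappa$, and these index the standard monomials of top degree. So for $\gamma$ of content $\kappa$ we may write
\[
\NF(x^\gamma)=\sum_{\beta\text{ lattice}}c(\gamma,\beta)\,x^\beta .
\]
Arrows out of lattice words preserve content. By Proposition~\ref{P: paths}, these $x^\beta$ do not occur in $\NF(x^\eta)$ when $\eta$ has any other content.

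The next lemma is the classical Garnir relation for tabloids.

\begin{lemma}\label{L: Garnir}
Let $\eta$ have content $\kappa$, and suppose $\sigma^\eta_a(t)<0$. Let $P$ consist of the positions of the letters $a-1$ left of $t$ and of the letters $a$ right of $t$. Then $\sum x^{\eta'}\in I_\kappa$, where $\eta'$ ranges over the distinct words obtained by rearranging the letters in $P$.
\end{lemma}

\begin{proof}
Call the sum $f$. By Proposition~\ref{P: orders} and a degree count, it suffices to show that $\phi_{\pi,\delta}(f)=0$ for each frame $\pi$. This is clear unless some $x^{w\delta}$ occurs in $f$. In that case $P$ lies in the $\kappa_a$ blocks of size at least $a$. Since $|P|=\kappa_a-\sigma_a^\eta(t)>\kappa_a$, two elements of $P$ share a block. Their transposition fixes $f$ and negates $\phi_{\pi,\delta}$.
\end{proof}

Each $\eta'\ne\eta$ in this relation has $q^{\eta'}\le q^\eta$ everywhere and $q_a^{\eta'}(t)<q_a^\eta(t)$. So repeated use of the lemma computes $c(\eta,\beta)$, and
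\begin{equation}\label{EQ: monotone}
c(\eta,\beta)=0\quad\text{unless}\quad q^\eta\ge q^\beta\text{ everywhere}.
\end{equation}

\begin{lemma}\label{L: padding}
Let $\gamma$ and $\beta$ have content $\kappa$, with $\beta$ a lattice word.
\begin{enumerate}
\item If $(\omega,\beta)$ is a lattice word, then $c((\omega,\gamma),(\omega,\beta))=c(\gamma,\beta)$.
\item We have $c((\gamma+1,0^{\kappa_1}),(\beta+1,0^{\kappa_1}))=c(\gamma,\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ is a lattice word, so are its two extensions, and the claims are clear. Otherwise apply Lemma~\ref{L: Garnir} at corresponding cuts and induct on the sum of the values of $q^\gamma$. In (2) the relations match term by term. In (1) the extra terms alter $\omega$, and they contribute zero by \eqref{EQ: monotone} at the cut after $\omega$.
\end{proof}

\subsection{Finding straightening coefficients in the reduced basis}

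\begin{prop}\label{P: embed}
Given a lattice word $\beta$ and a word $\gamma$ of the same content, one can construct in polynomial time $\lambda$, $\alpha\in\M_{|\lambda|,\lambda,\infty}$ and $\tau$ with $[x^\tau]g_\alpha=c(\gamma,\beta)$.
\end{prop}

We will surround $\gamma$ by letters that turn it into a minimal generator. The following lemma controls the added letters.

\begin{lemma}\label{L: spread}
Let $\theta$ be a word of length $m+1$ with sum $K$, where $1\le K\le m$. Let $\mu(\theta)$ be the partition of $m+K$ with column lengths $\theta_i+1$, omitting one index with $\theta_i=0$. If $f\in I_{\mu(\theta)}$ involves only $x_1,\dots,x_{m+1}$, then $[x^\theta]f=[x_1\cdots x_K]f$.
\end{lemma}

\begin{proof}
Take $i$ and $j$ with $\theta_i>0=\theta_j$. Choose a frame in which $i$ and $j$ share a block of size $\theta_i+1$, and every other $k\le m+1$ has its own block of size $\theta_k+1$. The numbers above $m+1$ fill up the blocks.

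For $0\le b\le\theta_i$, obtain $\theta^b$ from $\theta$ by putting $b$ and $\theta_i-b$ in positions $\min(i,j)$ and $\max(i,j)$. For $b\ge1$ this word, padded with zeros, fits the frame. Apply \eqref{EQ: phi}. A term of the product that uses some $x_k/x_l$ with $l>m+1$ has a negative exponent at the largest such $l$, so it does not contribute. Lemma~\ref{L: phi} therefore gives $[x^{\theta^b}]f=[x^{\theta^{b-1}}]f$.

Thus the coefficient is unchanged when we move all or part of a letter into a zero position. Such a move weakly increases every $p_k(\mu(\theta))$, so $f$ also lies in the ideal of the new word. Since $K\le m$, a zero position is always available, and a sequence of moves reaches $(1^K,0,\dots,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: embed}]
By Lemma~\ref{L: padding}(1), with $\omega$ weakly decreasing, we may assume that each of $0,\dots,h-1$ occurs exactly $r$ times in $\beta$. Put $\hat\gamma=(\gamma+2,1^r,0^r)$ and $\hat\beta=(\beta+2,1^r,0^r)$. These words have content $\kappa=(r^{h+2})$, and $c(\hat\gamma,\hat\beta)=c(\gamma,\beta)$ by Lemma~\ref{L: padding}(2). Set
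\[
L=r+2,\qquad K=L\tbinom{h+1}{2},\qquad \mu'=((h+1)^L,\dots,2^L,1^K),\qquad\lambda'=((h+2)^r,\mu').
\]
Split any word $\eta$ of content $\kappa$ into parts $\eta',\eta'',\eta'''$ of lengths $rh,r,r$, and define
\begin{align*}
\alpha[\eta]&=(0^K,\ \eta',\ 0,\ \eta'',\ 1^L,2^L,\dots,h^L,\ 0^{K-1},\ \eta'''),\\
\tau[\eta]&=(1^K,\ \eta',\ 0,\ \eta'',\ 0^{hL},\ 0^{K-1},\ \eta''').
\end{align*}
We take $\alpha=\alpha[\hat\gamma]$ and $\tau=\tau[\hat\beta]$.

\emph{The word $\alpha$ is a code.} Its first $K$ letters delete the columns of length $1$. Each letter $b$ of $\gamma+2$ then shortens a column from $b+1$ to $b$. During this phase there are at least $L-r=2$ columns of each length $2,\dots,h+1$. We reach the state $\nu=((h+1)^L,\dots,3^L,2^{L+r})$. The next letters $(0,1^{L+r},2^L,\dots,h^L)$, which we call the \emph{sweep}, act in columns $hL+r,\dots,1,0$ in that order. The remaining zeros leave a single box, and none of them is a level step in column $1$. Equation \eqref{EQ: tight} holds throughout. This run also shows that $\alpha[\eta]$ is not standard whenever $\eta''=1^r$ and $\eta'''=0^r$.

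\emph{No step is redundant.} A sweep step in column $j\ge1$ is followed at once by a step in column $j-1$. The step in column $0$ is followed by no level step in column $1$. So no sweep step is redundant.

Now lower a letter $b$ of $\gamma+2$. The new run reaches the sweep with two columns of length $b$ in $\nu$ replaced by columns of lengths $b+1$ and $b-1$. So the markers $u<v$ are at the first and last columns of length $b$. The sweep step in column $v$ is not level, so the sweep fixes $v$ and carries $u$ to $0$. Afterwards $v$ cannot reach $0$. The markers never meet, so this step is not redundant either. Hence $\alpha\in\M_{|\lambda|,\lambda,\infty}$.

\emph{The coefficient.} Let $Z$ be the set of positions occupied by $\eta$, and let $X$ be its complement. On polynomials in the variables of $Z$, let $\Psi$ extract the coefficient of $x^{\hat\beta}$ from the normal form modulo $I_{Z,\kappa}$. Extend $\Psi$ linearly over the polynomials in the variables of $X$. By Lemma~\ref{L: sum}, $\Psi(g_\alpha)\in I_{X,\mu}$.

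By Theorem~\ref{T: main}, $x^\alpha$ is the lexicographical leading monomial of $g_\alpha$. So the last $K-1+r$ variables do not occur in $g_\alpha$. We may therefore apply Lemma~\ref{L: spread} to $\Psi(g_\alpha)$, with $m=K+hL$ and $\theta=(0^{K+1},1^L,\dots,h^L)$. It gives
\[
\sum_\eta c(\eta,\hat\beta)\,[x^{\alpha[\eta]}]g_\alpha=\sum_\eta c(\eta,\hat\beta)\,[x^{\tau[\eta]}]g_\alpha ,
\]
where $\eta$ has content $\kappa$ and $\eta'''=0^r$. In particular, all letters of $\eta'$ and $\eta''$ are positive.

In a nonzero term on the left, the lexicographical bound forces $\eta''=1^r$. Then $\alpha[\eta]$ is not standard, so $\eta=\hat\gamma$. The left side is thus $c(\gamma,\beta)$.

In a nonzero term on the right, $\tau[\eta]$ is standard. Since $n=|\lambda|$, its run has no step in column $0$. Its first $K$ letters shorten all columns of $\mu$ to length $1$. The letters of $\eta'$ and $\eta''$ then act on the other $r$ columns exactly as in the run of $\eta$ for $\kappa$. So $\eta$ is standard for $\kappa$, and $c(\eta,\hat\beta)\neq0$ forces $\eta=\hat\beta$. The right side is thus $[x^\tau]g_\alpha$.
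\end{proof}

\subsection{Simulating circuits by straightening}
For a Boolean circuit $C$ with inputs $y_1,y_2,\dots$, put $\gap(C)=\sum_{y:\,C(y)=1}(-1)^{y_1}$.

\begin{prop}\label{P: circuit}
Given $C$, one can construct in polynomial time a lattice word $\beta$ and a word $\gamma$ of the same content with $c(\gamma,\beta)=\gap(C)$.
\end{prop}

We pass through a planar graph and a diagram of segments. For a graph $G$, let $\chi(G)=\sum_U(-1)^{|U|}$, summed over the independent sets $U$. The first step uses cancellation gadgets of the kind in~\cite{RS}.

\begin{lemma}\label{L: graph}
One can construct in polynomial time a plane graph $G$ with $\chi(G)=\pm\gap(C)$, with known sign, such that $G$ has maximum degree at most $3$ and no two vertices of degree $3$ are adjacent.
\end{lemma}

\begin{proof}
Using planar crossovers~\cite{Mc}, make $C$ a planar circuit of two-input NOR gates. Take a vertex for each input and each gate, and read membership in $U$ as ``true''. For a gate $z$ with arguments $x,y$, join $z$ to $x$ and $y$. Between these two edges add a vertex adjacent to $x,y,z$. Summing over the added vertex cancels the sets containing none of $x,y,z$. So only correct evaluations of the circuit survive.

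Attach a leaf to the output, which forces it to be true. Attach a triangle to each circuit vertex other than $y_1$. Such a vertex and its triangle contribute $-1$ whether it is true or false. Thus $\chi(G)=\pm\gap(C)$.

Now replace a vertex by a path $v_1,a,b,v_2$, dividing its edges between $v_1$ and $v_2$. The sum over $a,b$ is $-1$, $0$ or $1$ according as $U$ contains none, one or both of $v_1,v_2$. So this operation negates $\chi$. Repeating it in a planar way first lowers all degrees to at most $3$, and then separates the vertices of degree $3$.
\end{proof}

Next we build a plane directed graph $\Gamma$. Call the vertices of $G$ \emph{main}. Surround each main vertex $v$ by new vertices $i,o,i',o'$ in clockwise order, with arcs from $i,i'$ to $v$ and from $v$ to $o,o'$. The four consecutive pairs are the \emph{corners} of $v$. Their types, read clockwise, alternate between (in, out) and (out, in).

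Give each edge of $G$ one of these two types, so that both types occur at each vertex of degree $3$. This is possible because those vertices are not adjacent. The edges at a vertex can then be assigned, in cyclic order, to distinct corners of their own types. Replace each edge by two arcs, running from the out-vertex of either corner to the in-vertex of the other. The two corners have the same type, so these arcs do not cross. By construction,
\begin{equation}\label{EQ: acyclic}
\text{deleting the main vertices outside $U$ makes $\Gamma$ acyclic}\iff U\text{ is independent}.
\end{equation}

Now take an orthogonal grid drawing of $\Gamma$ of polynomial size~\cite{Tam} and turn it by $45^\circ$. All in-degrees and out-degrees are at most two, and the directions alternate at vertices of degree four. So after scaling and adding bends near the vertices, we may assume the following. Arcs are lattice paths with steps $(\pm1,\pm1)$. They enter vertices from the northwest or southeast, and leave toward the northeast or southwest. Straight portions are long, and they are far apart unless they share an end.

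Regard each lattice point $p=(x,y)$ of the drawing as a vertex of a subdivision of $\Gamma$. Fix $0<\epsilon\ll\rho\ll1$. Give $p$ the \emph{row} $y$ and the abscissa $\xi(p)=x+\rho y$, with two exceptions.
\begin{itemize}
\item The first two points after a bend or a vertex $p_0$ of $\Gamma$ get abscissae $\xi(p_0)\pm\epsilon$ and $\xi(p_0)\pm3\epsilon$, staying on their side of $p_0$.
\item The southeast predecessor of a main vertex $v$ gets abscissa $\xi(v)+2\epsilon$.
\end{itemize}
Put a \emph{mark} at $\xi(p)$ in the row of $p$. Give each main vertex $v$ an \emph{extra mark} at $\xi(v)+4\epsilon$. The \emph{segment} of $p$ is the shortest interval in its row that contains its marks and the abscissae of its successors. We lengthen it by less than $\epsilon/2$ at each end, so that all ends have distinct abscissae. An interval \emph{covers} a mark if it lies in an adjacent row and spans the abscissa of the mark.

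Near a main vertex $v$ in row $a$ the segments are as follows, in units of $\epsilon$ measured from $\xi(v)$. Here $\pm\infty$ denotes an end outside this window.
\[
\begin{array}{c|l|l}
\text{row}&\text{segments}&\text{marks}\\\hline
a+2&[3,\infty)&3\\
a+1&(-\infty,0],\ [1,3]&1\\
a&[-1,4]&0,\ 4\\
a-1&[-3,-1],\ [0,2]&-1,\ 2\\
a-2&(-\infty,-3],\ [2,\infty)&-3,\ 2
\end{array}
\]
Since $\epsilon\ll\rho$, no other end or mark of the diagram has its abscissa in this window.

At the other vertices and at bends, an incoming segment stops at $\xi(p_0)$, while the segment of a successor starts at distance $\epsilon$ and points away from $p_0$. Along a straight portion, consecutive segments form a staircase. Hence the segments are disjoint, and each mark is covered exactly by the segments of its predecessors, with two exceptions shown in the table. Extra marks are not covered, and a main segment also covers the mark of its southeast predecessor.

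We now encode the diagram by a word. Translate it so that all rows lie between $3$ and $h-3$ for some $h$.

\begin{lemma}\label{L: word}
One can construct in polynomial time a word $\gamma$ on $0,\dots,h-1$, in which ends of segments are positions and marks are cuts, in the order of their abscissae, with the following properties.
\begin{enumerate}
\item A segment in row $a$ has the letter $a-1$ at its left end and $a$ at its right end.
\item Let $d_a(t)$ count the segments in rows $a\pm1$ that span the cut $t$. Then $\sigma_a^\gamma(t)=d_a(t)-1$ if $t$ is a mark in row $a$, and $\sigma_a^\gamma(t)\ge d_a(t)$ otherwise.
\item In each window displayed above, exactly one letter $a-1$ lies between the marks at $0$ and $2$. It lies to the right of the mark at $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the letters required by (1), and append $(h-1)^B(h-2)^{2B}\cdots0^{hB}$. Take $B$ so large that $\sigma_a\ge2$ for $1\le a<h$ at all cuts to the left of this tail. At each mark in row $a$, insert the word
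\[
(h-1)^M\cdots(a+1)^M\,(a-1)^M\ \big|\ a^M\,(a-2)^M\cdots0^M,
\]
where the bar is the mark. All letters occur equally often in it, so $\sigma_1,\dots,\sigma_{h-1}$ are unchanged outside it. Inside it only $\sigma_a$ is lowered: by $M$ at the bar, and by less elsewhere. Since $d_a\le2$, we can choose $M\ge1$ at each mark to achieve (2).

For (3), observe that the only letters $a-1$ between the marks at $0$ and $2$ lie in the final part $(a-1)^M\cdots0^M$ of the word inserted at $1$. Keep one copy of each letter of that part. Move the rest, $(a-1)^{M-1}\cdots0^{M-1}$, to just after the word inserted at $2$. Both parts are lattice words, so they contribute non-negatively to $\sigma$ at cuts inside them. At the cuts in between, only $\sigma_a$ changes, and it does not decrease. No mark in row $a$ lies there, so (2) is preserved.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: circuit}]
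Obtain $\beta$ from $\gamma$ by exchanging the two end letters of every segment. Then $q^\gamma_a(t)-q^\beta_a(t)$ is $1$ if a segment in row $a$ spans $t$, and $0$ otherwise.

Consider a word $\eta$ with $q^\beta\le q^\eta\le q^\gamma$. Its \emph{pieces} in row $a$ are the maximal intervals of cuts on which $q_a^\eta-q_a^\beta=1$. With $z=q^\gamma-q^\eta$ we have
\[
\sigma^\eta_a=\sigma_a^\gamma+2z_a-z_{a-1}-z_{a+1}.
\]
By Lemma~\ref{L: word}(2), $\sigma^\eta$ is negative exactly at the marks that lie in a piece and are covered by no piece. In particular, $\beta$ is a lattice word.

At such a mark, in row $a$, Lemma~\ref{L: Garnir} and \eqref{EQ: monotone} give
\begin{equation}\label{EQ: fire}
c(\eta,\beta)=-\sum_{\eta'}c(\eta',\beta).
\end{equation}
Here $\eta'$ exchanges one letter $a-1$ left of the mark with one letter $a$ right of it, both within the piece, ends included. The exchange deletes the interval between them from the piece. A piece without a mark can never be deleted, so a term with such a piece is zero.

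Starting from $\gamma$, apply \eqref{EQ: fire} once at each extra mark. To avoid a piece without a mark, the exchange must use the right end of the main segment. By Lemma~\ref{L: word}(3), three cases remain for the other letter.
\begin{itemize}
\item[(a)] It is the left end, and the main segment disappears.
\item[(b)] It is the unique letter $a-1$ between the marks at $0$ and $2$. The remaining piece contains the mark at $0$ and covers exactly the marks of the two successors.
\item[(c)] It lies to the right of the mark at $2$. Then the remaining piece and the segment of the southeast predecessor cover each other's marks.
\end{itemize}
Every piece now has exactly one mark. In a nonzero term it must be deleted by a single exchange, after all the pieces that cover its mark. So a term is zero if its covering relation has a cycle. This disposes of (c).

Let $U$ be the set of main vertices in case (b), all others being in case (a). The covering relation is the subdivision of $\Gamma$ with the main vertices outside $U$ deleted. By \eqref{EQ: acyclic}, it is acyclic exactly when $U$ is independent. The pieces have distinct end positions, and a piece in row $a$ has the letters $a-1$ and $a$ at its ends. So in the acyclic case we can delete them in a topological order, each with a factor $-1$. If there are $N$ segments, we obtain
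\[
c(\gamma,\beta)=\sum_{U\text{ independent}}(-1)^{N+|U|}=(-1)^N\chi(G)=\pm\gap(C).
\]
The sign is known. If it is negative, add to the diagram one isolated segment with one mark, which contributes another factor $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: hard}]
A path in Definition~\ref{D: g} has at most $n\sum_i\alpha_i$ arrows, and each arrow can be checked in polynomial time. So the coefficient is in $\GapP$. Conversely, for $F\in\GapP$ the value $F(y)$ equals $\gap(C)$ for a circuit $C$ computable from $y$ in polynomial time. Now apply Propositions~\ref{P: circuit} and~\ref{P: embed}.

Suppose $|[x^\tau]g_\alpha|$ were in $\SP$. Then the non-vanishing of every $\GapP$ function would be in $\mathsf{NP}$. An $\mathsf{NP}$ machine with an $\mathsf{NP}$ oracle could then guess and verify the answers of a $\SP$ oracle. By Toda's theorem $\mathsf{PH}\subseteq\mathsf{P}^{\SP}$ \cite{To}, this gives $\mathsf{PH}=\mathsf{NP}^{\mathsf{NP}}$.
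\end{proof}

\end{document}
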